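\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\imu}{\mathrm i}
\newcommand{\eul}{\mathrm e}
\newcommand{\pc}{\nabla_{\!\circ}}
\newcommand{\pcf}{\nabla_{\!\circ,f}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sign}{sign}

\title[Phase-corrected gradients: the full range]{Phase-corrected Gradients on Sobolev, Besov and Triebel--Lizorkin Spaces: the Full Range}
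\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pc\psi=|\psi|^{-1}\overline\psi\,\nabla\psi=\nabla|\psi|+\imu\Lambda$. Hientzsch, Scandone and Wegner asked when this map is bounded or continuous from $W^{s,p}(\R^d)$ to $W^{s-1,p}(\R^d)$, and settled the case $p=2$. We answer both questions for all $p\in[1,\infty]$. For finite $p$ the range is $1\le s<1+\frac1p$. We also treat Besov and Triebel--Lizorkin spaces, vector-valued $\psi$, and H\"older continuous phase corrections. For $1<p<\infty$ we find the growth of the constants as $s\to1+\frac1p$ and all Besov estimates at the threshold. Finally, for $1<s<1+\frac1p$, we show that a bounded function $f$ makes $\psi\mapsto f(\psi/|\psi|)\Lambda$ bounded exactly when $f$ is a pointwise multiplier of $W^{s-1,p}$. The same argument characterizes the bounded composition operators on $W^{s,p}\cap L^\infty$ in this range.
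\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup of the problem and summary of main results}
Let $\psi\in W^{1,1}_{\rm loc}(\R^d;\C)$, and write $\psi=aP$ with $a=|\psi|$ and $|P|=1$. The \emph{phase-corrected gradient} is
\[
\pc\psi=\overline P\,\nabla\psi=\nabla a+\imu\Lambda .
\]
The choice of $P$ on $\{\psi=0\}$ is irrelevant, since $\nabla\psi$ vanishes almost everywhere there. The fields $a$ and $\Lambda$ are the unknowns in the finite energy theory of quantum hydrodynamics \cite{AM}. Hientzsch, Scandone and Wegner \cite{HSW} posed the following two problems. A map is called bounded if it takes bounded sets to bounded sets.

\begin{problem}
For which $d\ge1$, $s\ge1$ and $p\in[1,\infty]$ is $\pc$ a bounded map $W^{s,p}(\R^d;\C)\to W^{s-1,p}(\R^d;\C^d)$?
\end{problem}

\begin{problem}
For which of these parameters is it a continuous map?
\end{problem}

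They showed that for $p=2$ the answer to both is $s<\frac32$. Their proof rests on a quadratic polarization identity, and they left the case $p\ne2$ open. We solve both problems completely.

\begin{theorem}\label{thm:sob}
Let $d\ge1$, $s\ge1$ and $p\in[1,\infty]$.
\begin{enumerate}[(i)]
\item The map $\pc$ is bounded from $W^{s,p}(\R^d)$ to $W^{s-1,p}(\R^d)$ if and only if $s=1$ or $s<1+\frac1p$. In that case
\[
\|\pc\psi\|_{W^{s-1,p}}\le C\|\nabla\psi\|_{W^{s-1,p}} .
\]
\item It is continuous between these spaces if and only if $s<1+\frac1p$.
\end{enumerate}
\end{theorem}

The continuity of the modulus was raised as a problem in \cite{BS}, and proved on $W^{s,2}$ in \cite{HSW}. In the general scales the answer is as follows.

\begin{corollary}\label{cor:mod}
Let $1\le p<\infty$, $1\le q\le\infty$ and $1<s<1+\frac1p$. For $\R^m$-valued functions on $\R^d$, the map $\psi\mapsto|\psi|$ is continuous on $F^s_{p,q}$ for every $q$. It is continuous on $B^s_{p,q}$ if and only if $q<\infty$.
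\end{corollary}

\subsection{Full main results}
We always write $\theta=s-1$. For $v\in L^1_{\rm loc}(\R^d)$ with values in a Euclidean space, put
\[
\omega_p(v,t)=\sup_{|h|\le t}\|v(\cdot+h)-v\|_p,\qquad
D_tv(x)=\sum_{j=1}^d\frac1t\int_{-t}^t|v(x+he_j)-v(x)|\dd h .
\]
For $0<\theta<1$, $1\le p<\infty$ and $1\le q\le\infty$, let $G_qv(x)=\|t^{-\theta}D_tv(x)\|_{L^q(\mathrm dt/t)}$, where $t$ ranges over $(0,\infty)$. We use the seminorms
\begin{gather*}
[v]_{B^\theta_{p,q}}=\|t^{-\theta}\omega_p(v,t)\|_{L^q(\mathrm dt/t)},\qquad
[v]_{F^\theta_{p,q}}=\|G_qv\|_p,\\
[v]_{W^{\theta,p}}^p=\iint\frac{|v(x)-v(y)|^p}{|x-y|^{d+\theta p}}\dd x\dd y .
\end{gather*}
Adding $\|v\|_p$ gives norms for the usual spaces; see Section \ref{sec:prelim}.

Call $\psi\in W^{1,1}_{\rm loc}(\R^d;\R^m)$ \emph{admissible} if $\nabla\psi\in L^\nu(\R^d)$ for some $\nu\in[1,\infty)$. This is a qualitative assumption, and it covers the homogeneous and Ginzburg--Landau settings of \cite{HSW}. We again write $\psi=aP$, now with $P\in\Sp^{m-1}$. For $f:\Sp^{m-1}\to\C$ we set $\pcf\psi=f(P)\nabla\psi$.

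\begin{theorem}\label{thm:main}
Let $d,m\ge1$, $1\le p<\infty$, $1\le q\le\infty$, $0<\theta<\frac1p$ and $A\in\{B,F\}$. Let $f\in C^{0,\alpha}(\Sp^{m-1})$ with $\theta<\alpha\le1$.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that every admissible $\psi$ satisfies
\[
[\pcf\psi]_{A^\theta_{p,q}}\le C[\nabla\psi]_{A^\theta_{p,q}} .
\]
\item Let $(A,q)\ne(B,\infty)$. If $\psi_n\to\psi$ in $L^1_{\rm loc}$ and $\nabla\psi_n\to\nabla\psi$ in $A^\theta_{p,q}$, then $\pcf\psi_n\to\pcf\psi$ in $A^\theta_{p,q}$.
\item The map $u\mapsto\nabla|u|$ is not continuous from $B^s_{p,\infty}(\R^d;\R)$ to $B^\theta_{p,\infty}$.
\end{enumerate}
\end{theorem}

The next theorem describes the two components of $\pc\psi$ separately.

\begin{theorem}\label{thm:fine}
Let $d\ge1$, and consider complex-valued $\psi$.
\begin{enumerate}[(i)]
\item Let $1\le p<\infty$ and $0<\theta<1$. Put $H=|\nabla\psi|^sa^{-\theta}$, with $H=0$ where $a=0$. For $\psi\in W^{1,1}_{\rm loc}$ the following three quantities are comparable:
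\[
[\nabla\psi]_{W^{\theta,p}}+\|H\|_p,\qquad
[\nabla\psi]_{W^{\theta,p}}+[\nabla a]_{W^{\theta,p}},\qquad
[\pc\psi]_{W^{\theta,p}}+[P\Lambda]_{W^{\theta,p}} .
\]
If $\theta<\frac1p$ and $\psi$ is admissible, they are comparable to $[\nabla\psi]_{W^{\theta,p}}$.
\item Let $1<p<\infty$ and $\frac1{2p}\le\theta<\frac1p$. With $C=C(d,p)$, every admissible $\psi$ satisfies
\[
[\nabla a]_{W^{\theta,p}}\le\frac{C}{1-\theta p}[\nabla\psi]_{W^{\theta,p}},\qquad
[\Lambda]_{W^{\theta,p}}\le\frac{C}{(1-\theta p)^{1-1/p}}[\nabla\psi]_{W^{\theta,p}} .
\]
Both constants are optimal up to a factor depending on $d$ and $p$.
\item Let $1<p<\infty$ and $1\le q,r\le\infty$, and consider $\psi\mapsto\nabla a$ and $\psi\mapsto\Lambda$ as maps $B^{1+1/p}_{p,q}\to B^{1/p}_{p,r}$. The first is bounded if and only if $q=1$ and $r=\infty$. The second is bounded if and only if $q=1$ and $r\ge p$. Neither is ever continuous. Moreover, every admissible $\psi$ satisfies
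\begin{equation}\label{eq:end}
[\nabla a]_{B^{1/p}_{p,\infty}}+[\Lambda]_{W^{1/p,p}}\le C[\nabla\psi]_{B^{1/p}_{p,1}} .
\end{equation}
\end{enumerate}
\end{theorem}

Some comments on these statements follow.
\begin{itemize}
\item Theorem \ref{thm:main} includes the Bessel potential spaces $F^s_{p,2}$, $1<p<\infty$. The case $p=q=m=2$, $\alpha=1$ of (i) and (ii) corresponds to \cite[Theorem 1.8 and Corollary 1.13]{HSW}.
\item One cannot allow $\alpha=\theta$. For $\psi$ equal to $\eul^{\imu x_1}$ on a large ball, the conclusion in $W^{\theta,p}$ forces $f\in W^{\theta,p}(\Sp^1)$. This fails for the $\theta$-H\"older function $f(z)=\sum_k2^{-k\theta}z^{2^k}$.
\item Theorem \ref{thm:fine}(i) remains valid above the threshold. Thus for $\psi\in W^{s,p}$ and $1<s<2$, the conditions $\pc\psi\in W^{s-1,p}$, $a\in W^{s,p}$ and $H\in L^p$ are equivalent. Compare \cite[Theorems 1.8(ii) and 1.12(i)]{HSW} for $p=2$.
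\item For $p=2$, Theorem \ref{thm:fine}(ii) and an inhomogeneous form of \eqref{eq:end} are in \cite{HSW}. The homogeneous form, and the optimality of $r=2$, are new even there. Unlike \cite{HSW}, we do not compute numerical constants. We also do not treat Besov estimates at the threshold $s=2$ for $p=1$.
\end{itemize}

\subsection{Rough phase corrections and composition operators}
The field $\Lambda$ tolerates much rougher corrections, and these can be identified exactly. Call a locally bounded Borel function $f:\R\to\C$ a \emph{local multiplier} if $v\mapsto\varphi fv$ is bounded on $W^{\theta,p}(\R)$ for every $\varphi\in C_c^\infty(\R)$. Multipliers are described by capacitary inequalities in \cite{MS}.

\begin{theorem}\label{thm:mult}
Let $d\ge1$, $1\le p<\infty$ and $1<s<1+\frac1p$.
\begin{enumerate}[(i)]
\item Let $f:\Sp^1\to\C$ be bounded and Borel. Then $\psi\mapsto f(P)\Lambda$ is bounded from $W^{s,p}(\R^d;\C)$ to $W^{s-1,p}(\R^d;\C^d)$ if and only if $t\mapsto f(\eul^{\imu t})$ is a local multiplier.
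\item Let $\Phi:\R\to\R$ be locally Lipschitz with $\Phi(0)=0$. Then $u\mapsto\Phi(u)$ is bounded on $(W^{s,p}\cap L^\infty)(\R^d;\R)$ if and only if $\Phi'$ is a local multiplier.
\end{enumerate}
\end{theorem}

For example, $f$ in (i) may be the indicator function of an arc. The standing assumptions on $\Phi$ in (ii) are known to be necessary \cite{BS}, so (ii) describes all bounded composition operators on these spaces. We do not have a corresponding exact description for $f(P)\nabla a$.

\subsection{Comparison to the literature}
Boundedness of the modulus for $s<1+\frac1p$ is due to Bourdaud and Meyer \cite{BM} and Oswald \cite{O} in Besov spaces. For Triebel--Lizorkin spaces see \cite[Section 25]{T01}. Its boundedness from $B^{1+1/p}_{p,1}$ to $B^{1+1/p}_{p,\infty}$ is also known \cite{BLS,Mou}. These results concern $\nabla a$ and give no information on $\Lambda$. Pineau and Taylor \cite{PT} estimate complex power nonlinearities of degree greater than one.

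The modulus is Lipschitz on $L^p$. Its continuity on $B^s_{p,q}$ with $q<\infty$ can therefore also be deduced from \cite{BM,O} and the nonlinear interpolation theorem of \cite{ABITZ}. Our proof needs no Lipschitz estimate in a weaker norm, and applies to $\Lambda$ and to $F^s_{p,\infty}$.

For $s>1+\frac1p$, the functions acting by composition on $W^{s,p}\cap L^\infty$ have been characterized by Bourdaud, Moussai and Sickel; see the survey \cite{BS}. For $1<s<1+\frac1p$ there are sufficient conditions, such as bounded $p$-variation of $\Phi'$ \cite{K,BLS}. We know of no earlier characterization in this range.

\subsection{Idea of the proof}
Near $x$, the polar factor $P$ should vary on the length scale $\rho(x)=a(x)/|\nabla\psi(x)|$. If it varies faster, then $\nabla\psi$ oscillates by an amount comparable to its own size, and this oscillation pays for the variation of $P$. This dichotomy gives the pointwise bound $G_q(\pcf\psi)\lesssim G_q\nabla\psi+H$. It remains to prove
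\[
\big\||\nabla\psi|^s|\psi|^{1-s}\big\|_p\lesssim(1-\theta p)^{-1}[\nabla\psi]_{F^\theta_{p,\infty}} .
\]
In contrast to $\Lambda$, the left side reduces at once to real functions of one variable. This inequality is a fractional relative of the inequalities of Glaeser and of Lions and Villani for roots of functions \cite{G,LV,GG}. Away from zeros we use Glaeser's argument. Near zeros we use Hardy's inequality on nodal intervals, as in \cite{BM}.

The better estimate for $\Lambda$ comes from the fact that, along an almost straight piece of the curve $\psi$, the field $\Lambda$ concentrates near the point closest to the origin.

Theorem \ref{thm:mult} uses a stopping-time decomposition into bi-Lipschitz pieces, in the spirit of the corona constructions of \cite{DS}. From \cite{HSW} we take the use of first-order Taylor remainders, the use of a fractional Korn inequality, and the basic form of the counterexamples at the threshold.

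\subsubsection*{Organization of the proofs}
Section \ref{sec:bdd} proves Theorem \ref{thm:main}(i) and all the estimates in Theorem \ref{thm:fine}. Section \ref{sec:cont} proves Theorem \ref{thm:main}(ii), and Section \ref{sec:mult} proves Theorem \ref{thm:mult}. Section \ref{sec:unb} contains the negative statements and the deduction of Theorem \ref{thm:sob} and Corollary \ref{cor:mod}.

\section{Preliminaries}\label{sec:prelim}

We write $w=\nabla\psi$, and use Borel representatives for which $\psi$ is locally absolutely continuous on almost every line in the directions under consideration. Put $\rho=a/|w|$ where $a\neq0$ and $w\neq0$, and $\rho=\infty$ elsewhere. Then
\[
H=H(\psi)=|w|\rho^{-\theta}.
\]
Pointwise estimates are meant for almost every $x$ and all $t>0$.

\subsection{Differences}
Let $y=x+he_j$ with $|h|\le t$. Then
\begin{align}
|v(y)-v(x)|&\le D_tv(x)+D_tv(y),\label{eq:two}\\
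|\psi(y)-\psi(x)-h\partial_j\psi(x)|&\le tD_tw(x),\label{eq:taylor}\\
D_\tau v&\le2D_tv\qquad(t/2\le\tau\le t).\label{eq:mono}
\end{align}
For \eqref{eq:two}, compare both values with the mean of $v$ on a segment of length $t$ containing $x$ and $y$. The other two inequalities are immediate. It follows that
\[
\|D_tv\|_p\approx\omega_p(v,t),\qquad G_\infty v\lesssim G_qv .
\]
Hence $[v]_{F^\theta_{p,p}}\approx[v]_{B^\theta_{p,p}}$, and it is standard that the latter is comparable to $[v]_{W^{\theta,p}}$. These constants do not depend on $\theta$.

For $0<\theta<1$, $1\le p<\infty$, $1\le q\le\infty$ and $A\in\{B,F\}$, the space $A^\theta_{p,q}(\R^d)$ consists of the functions for which $\|v\|_p+[v]_{A^\theta_{p,q}}$ is finite, and this is an equivalent norm. For $A=B$ see \cite[2.5.12]{T83}. For $A=F$ and $d=1$ this is the characterization by means of differences \cite[2.5.11]{T83}. For $d\ge2$ it follows from the Fubini property \cite[Theorem 4.4]{T01}: the $F^\theta_{p,q}(\R^d)$ norm is equivalent to the sum, over the coordinate directions, of the $L^p(\R^{d-1})$ norms of the $F^\theta_{p,q}(\R)$ norms on lines. (Finiteness implies membership by mollification and the Fatou property.) Finally, $\|\psi\|_{A^s_{p,q}}\approx\|\psi\|_p+\|\nabla\psi\|_{A^{s-1}_{p,q}}$; see \cite[2.3.8]{T83}.

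\subsection{Real functions of one variable}
A \emph{nodal interval} of a continuous function $u:\R\to\R$ is a component of $\{u\ne0\}$.

\begin{lemma}\label{lem:1d}
Let $u:\R\to\R$ be locally absolutely continuous.
\begin{enumerate}[(i)]
\item If $|u(x)|\le t|u'(x)|$ and $u$ does not change sign on $[x-2t,x+2t]$, then $|u'(x)|\le2D_{2t}u'(x)$.
\item Let $u$ be admissible, and let $I=(z,z+\ell)$ be a nodal interval with $z\in\R$ and $\ell\le\infty$. Then, for $0<y<\ell$,
\begin{equation}\label{eq:nodal}
\frac{|u(z+y)|}y\le\int_y^\ell D_\tau u'(z+\tau)\frac{\mathrm d\tau}\tau,\qquad
\Big|u'(z+y)-\frac{u(z+y)}y\Big|\le D_yu'(z+y).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $u\ge0$ on the interval, and choose $h=\pm2t$ with $hu'(x)\le0$. By \eqref{eq:taylor},
\[
0\le u(x+h)\le t|u'(x)|-2t|u'(x)|+2tD_{2t}u'(x).
\]

(ii) The second inequality is \eqref{eq:taylor} at $z+y$ with $h=-y$. Put $\kappa(y)=u(z+y)/y$. Then $y\kappa'(y)=u'(z+y)-\kappa(y)$, so $|\kappa'(y)|\le D_yu'(z+y)/y$. Also $\kappa(y)\to0$ as $y\to\ell$. Indeed, $u(z+\ell)=0$ if $\ell<\infty$, and $|\kappa(y)|\le y^{-1/\nu}\|u'\|_\nu$ in any case. Integrating $\kappa'$ gives the first inequality.
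\end{proof}

In the setting of (ii), H\"older's inequality and \eqref{eq:mono} give
\begin{equation}\label{eq:block}
\int_{t/2}^t\one_{\{\tau<\ell\}}D_\tau u'(z+\tau)\frac{\mathrm d\tau}\tau\lesssim t^{-1/p}\|D_tu'\|_{L^p(I)} .
\end{equation}

\section{Boundedness}\label{sec:bdd}

\subsection{Regularity of $\pcf\psi$}

\begin{lemma}\label{lem:pt}
Let $f\in C^{0,\alpha}(\Sp^{m-1})$, and let $v$ be any function with $|v|=|w|$. Then
\begin{equation}\label{eq:pt}
D_t(f(P)v)\lesssim D_tv+|w|\min(1,t/\rho)^\alpha .
\end{equation}
Consequently, if $0<\theta<\alpha$, then
\begin{equation}\label{eq:G}
G_q(f(P)v)\lesssim G_qv+H .
\end{equation}
\end{lemma}

\begin{proof}
For $y=x+he_j$ with $|h|\le t$, we have
\[
|f(P(y))v(y)-f(P(x))v(x)|\le\|f\|_\infty|v(y)-v(x)|+|f(P(y))-f(P(x))|\,|v(x)| .
\]
If $|v(x)|\le D_tv(x)$, the last term is at most $2\|f\|_\infty D_tv(x)$. Otherwise
\[
|\psi(y)-\psi(x)|\le t|v(x)|+tD_tv(x)\le2t|w(x)|,
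\]
so that $|P(y)-P(x)|\le2|\psi(y)-\psi(x)|/a(x)\le4t/\rho(x)$. Averaging in $h$ proves \eqref{eq:pt}. Since $\|t^{-\theta}\min(1,t/\rho)^\alpha\|_{L^q(\mathrm dt/t)}=C\rho^{-\theta}$, we obtain \eqref{eq:G}.
\end{proof}

\begin{proposition}\label{prop:H}
Let $\psi$ be admissible and $1\le p<\infty$. With constants depending only on $d,m,p$,
\begin{align}
\|H\|_p&\lesssim(1-\theta p)^{-1}\|G_\infty w\|_p\qquad(0<\theta<1/p),\label{eq:H}\\
\|w\one_{\{\rho\le t\}}\|_p&\lesssim\int_0^\infty\min(1,t/\tau)^{1/p}\,\omega_p(w,\tau)\frac{\mathrm d\tau}\tau\qquad(t>0).\label{eq:level}
\end{align}
\end{proposition}

\begin{proof}
At each point some entry of $w$ satisfies $|w|\le\sqrt{md}\,|\partial_j\psi_i|$. For this entry, $|\psi_i|/|\partial_j\psi_i|\le\sqrt{md}\,\rho$. It therefore suffices to treat the restrictions $u$ of $\psi_i$ to lines parallel to $e_j$, with $\rho=|u|/|u'|$, and then to integrate over these lines. Almost all of these restrictions are admissible.

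Put $g=G_\infty u'$. If $u$ has no zero within distance $2\rho(x)$ of $x$, Lemma \ref{lem:1d}(i) gives $|u'(x)|\rho(x)^{-\theta}\le4g(x)$. Otherwise, up to reflection, $x=z+y$ lies in a nodal interval $I=(z,z+\ell)$ with $y\le2\rho(x)$. Then \eqref{eq:nodal} gives
\begin{equation}\label{eq:S}
|u'(x)|\rho(x)^{-\theta}\le2g(x)+2Sg(x),\qquad
Sg(z+y):=y^{-\theta}\int_y^\ell\tau^{\theta-1}g(z+\tau)\dd\tau .
\end{equation}
Substitute $\tau=\sigma y$ and apply Minkowski's inequality to obtain
\begin{equation}\label{eq:hardy}
\|Sg\|_{L^p(I)}\le\int_1^\infty\sigma^{\theta-1-1/p}\dd\sigma\,\|g\|_{L^p(I)}=\frac p{1-\theta p}\|g\|_{L^p(I)} .
\end{equation}
The nodal intervals are disjoint, so \eqref{eq:H} follows.

For \eqref{eq:level}, let $t_k=2^{k+1}t$ and suppose that $\rho(x)\le t$. If there is no zero within distance $t_0$ of $x$, then $|u'(x)|\le2D_{t_0}u'(x)$. Otherwise, up to reflection, $x=z+y\in I$ with $y\le t_0$. By \eqref{eq:mono}, \eqref{eq:nodal} and \eqref{eq:block},
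\[
|u'(x)|\lesssim\sum_{k\le0}D_{t_k}u'(x)+\sum_{k\in\Z}\one_{\{y\le\min(t_0,t_k)\}}t_k^{-1/p}\|D_{t_k}u'\|_{L^p(I)} .
\]
Take the $L^p$ norm of each term over $y$, $I$ and the lines. The result is at most a constant times $\sum_k\min(1,2^{-k})^{1/p}\|D_{t_k}w\|_p$, which proves \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $A=F$, combine \eqref{eq:G} and \eqref{eq:H}. For $A=B$, note that
\[
\min(1,t/\rho)^\alpha=\alpha\int_t^\infty(t/\sigma)^\alpha\one_{\{\rho\le\sigma\}}\frac{\mathrm d\sigma}\sigma .
\]
Put $\mu(t)=t^{-\theta}\omega_p(w,t)$. Then \eqref{eq:pt} and \eqref{eq:level} give
\begin{equation}\label{eq:conv}
t^{-\theta}\omega_p(\pcf\psi,t)\lesssim\mu(t)+(K_1*K_2*\mu)(t),
\end{equation}
where $*$ is convolution on the group $((0,\infty),\mathrm dt/t)$ and
\[
K_1(t)=t^{\alpha-\theta}\one_{\{t\le1\}},\qquad K_2(t)=t^{-\theta}\min(1,t)^{1/p}.
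\]
Both kernels are integrable, so Young's inequality applies.
\end{proof}

Now take $p>1$ and $\alpha=1$. The constant in \eqref{eq:G} is uniform for $\theta\in[\frac1{2p},\frac1p]$, so \eqref{eq:H} gives the bound for $\nabla a$ in Theorem \ref{thm:fine}(ii). Also, \eqref{eq:conv} remains valid at $\theta=\frac1p$, where $K_1\in L^1$ and $K_2\in L^\infty$. Monotonicity of $\omega_p$ gives $\|\mu\|_\infty\lesssim\|\mu\|_{L^1(\mathrm dt/t)}$. This proves the bound for $\nabla a$ in \eqref{eq:end}.

\subsection{Equivalence of seminorms}

\begin{proof}[Proof of Theorem \ref{thm:fine}(i)]
Since $2\imu P\Lambda=w-P^2\overline w$, the estimate \eqref{eq:G} bounds the second and third quantities by the first.

Next, choose $j$ with $|w(x)|\le\sqrt d\,|\partial_j\psi(x)|$, and put $t=4a(x)/|\partial_j\psi(x)|\approx\rho(x)$. Applying \eqref{eq:taylor} to $\psi$ and to $a$ gives
\[
2t|\partial_j\psi(x)|-2tD_tw(x)\le a(x+te_j)+a(x-te_j)\le2a(x)+2tD_t\nabla a(x).
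\]
Hence $|w|\lesssim D_tw+D_t\nabla a$ at $x$, and so $H\lesssim G_\infty w+G_\infty\nabla a$. This bounds the first quantity by the second.

To bound it by the third, put $v=\pc\psi$, so that $w=Pv$. It suffices to show that
\begin{equation}\label{eq:rev}
G_pw\lesssim G_pv+G_p(P\Lambda).
\end{equation}
If $|\nabla a(x)|\le|\Lambda(x)|$, then \eqref{eq:rev} at $x$ follows from
\begin{align*}
|w(y)-w(x)|&\le|v(y)-v(x)|+2|P(y)-P(x)|\,|\Lambda(x)|\\
&\le3|v(y)-v(x)|+2|(P\Lambda)(y)-(P\Lambda)(x)| .
\end{align*}
At all other points, $|\partial_ja|\approx|w|$ for some $j$. Apply Lemma \ref{lem:1d}(i) to $a\ge0$ with $t=a/|\partial_ja|$. This gives $H\lesssim G_\infty\nabla a$, and \eqref{eq:rev} follows from \eqref{eq:G} with $f(P)=P$.

The last assertion of (i) follows from \eqref{eq:H}.
\end{proof}

\subsection{Regularity of $\Lambda$}

\begin{proof}[Proof of the bounds for $\Lambda$ in Theorem \ref{thm:fine}(ii) and in \eqref{eq:end}]
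Let $p>1$ and $\frac1{2p}\le\theta\le\frac1p$. All constants in this proof depend only on $d$ and $p$.

\textbf{Step 1: a refined pointwise bound.}
Put $E_t=D_tw+|\Lambda|\min(1,t/\rho)$. We claim that for $y=x+he_j$ with $|h|\le t$,
\[
|\Lambda(y)-\Lambda(x)|\lesssim E_t(x)+E_t(y).
\]
This is clear if $4t>\max(\rho(x),\rho(y))$. By symmetry, assume $4t\le\rho(x)$. In view of \eqref{eq:two}, it suffices to bound $|P(y)-P(x)||w(x)|$, and we may assume $|w(x)|>D_tw(x)$. Then $|\psi(y)-\psi(x)|\le a(x)/2$. By \eqref{eq:taylor}, the number $\zeta=\overline{P(x)}\psi(y)$ satisfies
\[
\RE\zeta\ge a(x)/2,\qquad|\IM\zeta|\le t|\Lambda(x)|+tD_tw(x).
\]
Since $|P(y)-P(x)|\le|\IM\zeta|/\RE\zeta$, we get $|P(y)-P(x)||w(x)|\le2E_t(x)$. This proves the claim. Thus $\omega_p(\Lambda,t)\lesssim\|E_t\|_p$, and integration in $t$ yields
\begin{equation}\label{eq:L1}
[\Lambda]^p_{W^{\theta,p}}\lesssim[w]^p_{W^{\theta,p}}+\int|\Lambda|^p\rho^{-\theta p}\dd x .
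\end{equation}

\textbf{Step 2: concentration near the origin.}
Let $d=1$ and $g=G_\infty\psi'$. For each nodal interval $I=(z,z+\ell)$, $z\in\R$, of $u=\RE\psi$ or $u=\IM\psi$, put
\[
M_I=\sup_{0<y<\ell}y^{1/p-s}|u(z+y)| .
\]
We claim that
\begin{equation}\label{eq:L2}
\int_\R|\Lambda|^p\rho^{-\theta p}\dd x\lesssim\|g\|_p^p+\sum_IM_I^p .
\end{equation}
We may assume that every $M_I$ is finite. The points where $|\Lambda|\rho^{-\theta}\le100g$ are covered by the first term.

Fix any other point $x$, and write $a,\rho,\Lambda$ for the values at $x$. By \eqref{eq:taylor},
\begin{equation}\label{eq:straight}
|\psi(x+h)-\psi(x)-h\psi'(x)|\le25\rho^sg(x)\le\tfrac14\rho|\Lambda|\le\tfrac14a\qquad(|h|\le5\rho).
\end{equation}
Choose $u\in\{\RE\psi,\IM\psi\}$ with $|u'(x)|\ge a/(\sqrt2\rho)$, and assume by symmetry that $u'(x)>0$. By \eqref{eq:straight},
\[
u(x-2\rho)<0,\qquad u>0\text{ on }[x+2\rho,x+5\rho],\qquad u(x+5\rho)\ge a .
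\]
Assign to $x$ the nodal interval $I=(z,z+\ell)$ of $u$ that contains $x+5\rho$. Then $|x-z|\le2\rho$ and $a\le M_I(7\rho)^{s-1/p}$.

The line $h\mapsto\psi(x)+h\psi'(x)$ has distance $\rho|\Lambda|$ from the origin. Therefore \eqref{eq:straight} gives
\[
\tfrac34\rho|\Lambda|\le|\psi(z)|\le4a .
\]
Define $r_I>0$ by $|\psi(z)|=M_Ir_I^{s-1/p}$. The preceding inequalities imply $r_I+|x-z|\lesssim\rho$, and hence
\[
|\Lambda|^p\rho^{-\theta p}\lesssim|\psi(z)|^p\rho^{-sp}\lesssim M_I^p\,r_I^{sp-1}(r_I+|x-z|)^{-sp}.
\]
For fixed $I$, the integral of the right side over $x\in\R$ is $2M_I^p/(sp-1)$. Summing over $I$ proves \eqref{eq:L2}.

\textbf{Step 3: the size of $M_I$.}
If $\theta<\frac1p$, then \eqref{eq:nodal} and H\"older's inequality give
\begin{equation}\label{eq:L3}
M_I\le\sup_{0<y<\ell}y^{1/p-\theta}\int_y^\ell\tau^{\theta-1}g(z+\tau)\dd\tau\lesssim(1-\theta p)^{1/p-1}\|g\|_{L^p(I)} .
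\end{equation}
If $\theta=\frac1p$, then \eqref{eq:nodal} and \eqref{eq:block} give
\begin{equation}\label{eq:L4}
M_I\lesssim\sum_{k\in\Z}2^{-k/p}\|D_{2^k}\psi'\|_{L^p(I)} .
\end{equation}

\textbf{Step 4: integration over lines.}
Let $d\ge1$. For a small $c=c(d)$, the inequalities $|\Lambda\cdot e|\ge c|\Lambda|$ and $|\partial_e\psi|\ge c|w|$ hold simultaneously for at least half of all $e\in\Sp^{d-1}$. Hence, where $a\neq0$,
\[
|\Lambda|^p\rho^{-\theta p}\lesssim\int_{\Sp^{d-1}}|\Lambda\cdot e|^p\big(|\partial_e\psi|/a\big)^{\theta p}\dd e .
\]
The integrand is that of \eqref{eq:L2} for the restriction of $\psi$ to a line with direction $e$. The one-dimensional means $D_t\psi'$ on these lines have $L^p(\R^d)$ norm at most $2\omega_p(w,t)$. Since $G_\infty\lesssim G_p$, the corresponding function $g$ has $L^p(\R^d)$ norm $\lesssim[w]_{W^{\theta,p}}$.

Now integrate \eqref{eq:L2} over the lines and use \eqref{eq:L1}. With \eqref{eq:L3} this gives the bound in Theorem \ref{thm:fine}(ii). With \eqref{eq:L4}, Minkowski's inequality and $[w]_{W^{1/p,p}}\lesssim[w]_{B^{1/p}_{p,1}}$, it gives \eqref{eq:end}.
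\end{proof}

\section{Continuity}\label{sec:cont}

Let $\psi_n\to\psi$ in $L^1_{\rm loc}$ and $w_n\to w$ in $L^p$, where $p<\infty$. It suffices to prove each convergence statement along a subsequence of an arbitrary subsequence. We may therefore assume that $\psi_n\to\psi$ and $w_n\to w$ almost everywhere. Then $P_n\to P$ almost everywhere on $\{w\ne0\}$. By dominated convergence,
\begin{equation}\label{eq:Lp}
V_n:=\pcf\psi_n-\pcf\psi=f(P_n)(w_n-w)+(f(P_n)-f(P))w\to0\quad\text{in }L^p .
\end{equation}

\begin{lemma}\label{lem:Hcont}
If in addition $0<\theta<\frac1p$ and $w_n\to w$ in $F^\theta_{p,\infty}$, then $H_n:=H(\psi_n)\to H$ in $L^p$.
\end{lemma}

\begin{proof}
Clearly $H_n\to H$ almost everywhere on $\{\psi\ne0\}$. Almost everywhere on $\{\psi=0\}$ we have $H=0$ and $H_n=H(\psi_n-\psi)$. The latter function tends to zero in $L^p$ by \eqref{eq:H}. By Vitali's theorem, it remains to show that $(H_n^p)$ is uniformly integrable and tight.

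We localize \eqref{eq:S}, using the notation of its proof and $\gamma=g+|u'|$. Where $\rho\ge\frac12$ we have $|u'|\rho^{-\theta}\le2\gamma$, so only the case $y<1$ needs attention. If $\ell>2$, integrate $\kappa'$ in Lemma \ref{lem:1d} only up to a point $y_0\in(1,2)$. Use $|\kappa(y_0)|\le2\gamma(z+y_0)$ and average over $y_0$. For all $\ell$ we obtain
\[
|u'(x)|\rho(x)^{-\theta}\lesssim\gamma(x)+\one_{\{y<1\}}\,y^{-\theta}\int_y^{\min(\ell,2)}\tau^{\theta-1}\gamma(z+\tau)\dd\tau .
\]
Summing over components, coordinate directions and reflections gives
\[
H_n\lesssim\gamma_n+S_n\gamma_n,\qquad\gamma_n=G_\infty w_n+|w_n|,
\]
where $S_n$ is a positive linear operator depending on $\psi_n$. By \eqref{eq:hardy}, the $S_n$ are uniformly bounded on $L^\sigma$ for each $\sigma\in[1,1/\theta)$. They enlarge supports by a distance of at most $2$.

The sequence $\gamma_n$ converges in $L^p$. Given $\varepsilon>0$, choose a bounded, compactly supported $\phi$ with $\|\gamma_n-\phi\|_p<\varepsilon$ for large $n$. Then $\|S_n(\gamma_n-\phi)\|_p\lesssim\varepsilon$. The functions $S_n\phi$ are supported in a fixed compact set and bounded in $L^\sigma$ for some $\sigma>p$. This proves uniform integrability and tightness.
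\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let first $A=B$ and $q<\infty$. By \eqref{eq:Lp}, $t^{-\theta}\omega_p(V_n,t)\to0$ for each $t$. By \eqref{eq:conv}, these functions have majorants that converge in $L^q(\mathrm dt/t)$. Generalized dominated convergence finishes this case.

Now let $A=F$. By \eqref{eq:G},
\[
G_qV_n\lesssim G_qw_n+G_qw+H_n+H,
\]
and the right side converges in $L^p$ by Lemma \ref{lem:Hcont}. It thus suffices to show that $G_qV_n\to0$ almost everywhere along a subsequence.

Let $G^{<\eta}$ and $G^{>\eta}$ be defined like $G_q$, with $t$ restricted to $t<\eta$ and $t\geq\eta$. A dyadic decomposition and \eqref{eq:mono} give $\|G^{>\eta}V_n\|_p\lesssim\eta^{-\theta}\|V_n\|_p$. We may therefore assume that, almost everywhere,
\[
G^{>1/k}V_n\to0\ \text{ for all }k\geq1,\qquad G_q(w_n-w)\to0,\qquad H_n\to H .
\]
It remains to prove that for almost every $x$,
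\begin{equation}\label{eq:small}
\lim_{\eta\to0}\limsup_{n\to\infty}G^{<\eta}V_n(x)=0 .
\end{equation}

\textbf{Case 1: $\psi(x)\ne0$.}
For large $n$ and $t\le1$ we have $\int_{-t}^t|w_n(x+he_j)|\dd h\le C_xt$. Hence $|P_n(y)-P_n(x)|\le C_xt$ for $y=x+he_j$, $|h|\le t$. The increment of $\pcf\psi_n$ equals
\[
f(P_n(x))\big(w_n(y)-w_n(x)\big)+\big(f(P_n(y))-f(P_n(x))\big)w_n(y),
\]
and the same statements hold for $\psi$. Therefore, at $x$,
\[
D_tV_n\le\|f\|_\infty D_t(w_n-w)+|f(P_n)-f(P)|\,D_tw+C_xt^\alpha .
\]
So the upper limit in \eqref{eq:small} is at most $C_x\eta^{\alpha-\theta}$.

\textbf{Case 2: $\psi(x)=0$.}
We may assume $w(x)=0$. By \eqref{eq:pt}, at $x$,
\[
G^{<\eta}V_n\lesssim G^{<\eta}w+G_q(w_n-w)+H_n .
\]
The last two terms tend to zero. If $q<\infty$, then $G^{<\eta}w(x)\to0$ as $\eta\to0$, because $G_qw(x)$ is finite.

For $q=\infty$, fix an integer $K$ and put $E=\{w=0,\ G_\infty w\le K\}$. Along each coordinate line, almost every $x\in E$ is a density point of $E$ and a Lebesgue point of $G_\infty w$. For such $x$, every $y=x+he_j$ with $|h|\le t$ is within distance $o(t)$ of a point of $E$ on the same line, uniformly in $h$. By \eqref{eq:two},
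\[
|w(y)|\le o(t^\theta)\,(G_\infty w(y)+K).
\]
Averaging gives $D_tw(x)=o(t^\theta)$. Since $K$ is arbitrary, \eqref{eq:small} follows.
\end{proof}

\section{Generalization to rough phase corrections}\label{sec:mult}

In this section $0<\theta<\frac1p$ and $\delta=1-\theta p$. We write $[v]$ for the $W^{\theta,p}(\R)$ seminorm and $[v]_I$ for the seminorm on an interval $I$.

\subsection{Dyadic tools}
Let $v_I$ denote the mean of $v$ on $I$, and put
\[
O(v,I)=|I|^{-1-\theta p}\iint_{I\times I}|v(x)-v(y)|^p\dd x\dd y\approx|I|^{-\theta p}\int_I|v-v_I|^p\dd x .
\]
For a dyadic interval $Q$ with parent $\widehat Q$, put $e(v,Q)=|Q|^\delta|v_Q-v_{\widehat Q}|^p$. Call a family of bounded intervals \emph{graded} if those with length in $[2^n,2^{n+1})$ have bounded overlap, uniformly in $n\in\Z$. Part (ii) of the next lemma is the classical Haar characterization.

\begin{lemma}\label{lem:dy}
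\begin{enumerate}[(i)]
\item For a graded family,
\[
\sum_IO(v,I)\lesssim[v]^p,\qquad\Big[\sum_Ic_I\one_I\Big]^p\lesssim\sum_I|c_I|^p|I|^\delta .
\]
The second estimate holds for finite sums and for almost everywhere limits of finite subsums. In the first, $[v]$ may be replaced by $[v]_T$ if all the intervals lie in $T$.
\item For $v\in L^p(\R)$ we have $[v]^p\approx\sum_QO(v,Q)\approx\sum_Qe(v,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first estimate follows from $\sum_{I\ni x,y}|I|^{-1-\theta p}\lesssim|x-y|^{-1-\theta p}$.

For the second, let $v_n$ be the part of the sum with $|I|\in[2^n,2^{n+1})$, and let $b_n^p$ be the corresponding part of $\sum|c_I|^p|I|^\delta$. Bounded overlap gives
\[
2^{-k\theta}\omega_p(v_n,2^k)\lesssim2^{(n-k)\theta}\min(1,2^{k-n})^{1/p}\,b_n .
\]
Young's inequality proves the estimate for finite sums, and Fatou's lemma extends it to limits.

For (ii), use (i), the bound $e(v,Q)\lesssim O(v,\widehat Q)$, and the almost everywhere expansion $v=\sum_Q(v_Q-v_{\widehat Q})\one_Q$.
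\end{proof}

We record three consequences. First, for a dyadic interval $T$, estimating the terms $e(\one_Tv,Q)$ gives
\begin{equation}\label{eq:cut}
[\one_Tv]^p\lesssim\sum_{Q\subset T}O(v,Q)+|T|^\delta|v_T|^p\lesssim[v]_T^p+|T|^\delta|v_T|^p .
\end{equation}
By an affine change of variables, the outer inequality holds for every bounded interval $T$.

Second, if $|g|\le1$, then the decomposition $gv=gv_Q+g(v-v_Q)$ gives
\begin{equation}\label{eq:prod}
O(gv,Q)+O(v,Q)\approx|v_Q|^pO(g,Q)+O(v,Q).
\end{equation}

Third, let $\M$ be the algebra of bounded Borel functions $g$ such that $[gv]\le C[v]$ for all $v\in W^{\theta,p}(\R)$. Its norm is $\sup|g|$ plus the best constant $C$. No dyadic interval contains $0$ in its interior, so Lemma \ref{lem:dy}(ii) shows that indicators of half-lines lie in $\M$. Superposing their translates gives $\|g\|_\M\lesssim\sup|g|+\operatorname{Var}g$. If $f$ is a local multiplier and $I$ is a bounded interval, then $\one_If\in\M$, because $\|\one_Iv\|_p\le C_I[\one_Iv]$.

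\subsection{Sufficiency}

\begin{proposition}\label{prop:suff}
Let $f\in\M$, and let $u:\R\to\R$ be locally absolutely continuous with $u'\in W^{\theta,p}(\R)$. Then $[f(u)u']\lesssim\|f\|_\M[u']$.
\end{proposition}

\begin{proof}
Assume $\|f\|_\M=1$ and write $w=u'$. By Lemma \ref{lem:dy} and \eqref{eq:prod}, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_Q|w_Q|^pO(f(u),Q)\lesssim[w]^p .
\end{equation}

\textbf{Step 1: trees.}
Fix $\lambda\in\{\pm2^k:k\in\Z\}$. Call $Q$ \emph{good} if $w_Q/\lambda\in[\frac12,4]$, and \emph{central} if $w_Q/\lambda\in[1,2)$. Then
\begin{equation}\label{eq:gap}
|w_Q-w_{Q'}|\ge|\lambda|/2\qquad\text{if $Q$ is central and $Q'$ is not good.}
\end{equation}
Join a good interval to its two children whenever both children are good. This divides the good intervals into trees $\T$. Each tree has a top interval $T$, since $w_Q\to0$ as $|Q|\to\infty$. The leaves of $\T$ are its intervals that have a child which is not good.

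On $T$, define $u_\T$ by replacing $u$ with its linear interpolant on each leaf. Extend $u_\T$ to $\R$ with slope $\lambda$. Equivalently, on $T$ it is a primitive of the function equal to $w_L$ on each leaf $L$ and to $w$ elsewhere. By Lebesgue differentiation, $u_\T'/\lambda\in[\frac12,4]$ almost everywhere. The norm of $\M$ is invariant under dilations and reflections, and changes by a bounded factor under bi-Lipschitz maps. Hence $\|f(u_\T)\|_\M\lesssim1$.

\textbf{Step 2: replacing $u$ by $u_\T$.}
Let $Q\in\T$ be central. On $Q$, the functions $u$ and $u_\T$ agree outside the leaves $L\subset Q$. Each leaf has a child that is not good. Thus \eqref{eq:gap} and Jensen's inequality give
\begin{equation}\label{eq:err}
|\lambda|^pO\big(f(u)-f(u_\T),Q\big)\lesssim|Q|^{-\theta p}\sum_{L\subset Q}|\lambda|^p|L|\lesssim O(w,Q).
\end{equation}

\textbf{Step 3: testing the multiplier.}
Either the parent or the sibling of $T$ is not good. Call such an interval $T^*$, and note that $|w_T-w_{T^*}|\le2|w_T-w_{\widehat T}|$. Put
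\[
V=(u_\T'-w_{T^*})\one_T=(w_T-w_{T^*})\one_T+\sum_{Q\in\T\setminus\{T\}}(w_Q-w_{\widehat Q})\one_Q .
\]
For central $Q\in\T$ we have $|V_Q|=|w_Q-w_{T^*}|\ge|\lambda|/2$. By \eqref{eq:prod}, Step 1 and Lemma \ref{lem:dy},
\begin{equation}\label{eq:tree}
\sum_{Q\in\T\text{ central}}|\lambda|^pO(f(u_\T),Q)\lesssim[f(u_\T)V]^p+[V]^p\lesssim[V]^p\lesssim\sum_{Q\in\T}e(w,Q).
\end{equation}
Every $Q$ with $w_Q\ne0$ is central for exactly one $\lambda$, and good for at most four values of $\lambda$. Summing \eqref{eq:err} and \eqref{eq:tree} proves \eqref{eq:goal}.
\end{proof}

To pass to $\R^d$ we use a fractional Korn inequality; see \cite{SM} for $1<p<\infty$. We give a short proof that includes $p=1$.

\begin{lemma}\label{lem:korn}
For $v\in L^p(\R^d;\C^d)$,
\[
[v]^p_{W^{\theta,p}}\lesssim\sup_{e\in\Sp^{d-1}}\int_{e^\perp}[\,t\mapsto v(x+te)\cdot e\,]^p\dd x .
\]
\end{lemma}

\begin{proof}
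Let $\tau_h$ be translation by $h$, and $\Delta_h=\tau_h-1$. Take $h=te_i$ and $k=te_j$ with $i\ne j$. From $\Delta_k=\Delta_{h+k}-\tau_k\Delta_h$ and $v_i=(v_i+v_j)-v_j$ we get
\[
\|\Delta_k^2v_i\|_p\le2\|\Delta_{h+k}(v_i+v_j)\|_p+2\|\Delta_kv_j\|_p+2\|\Delta_hv_i\|_p .
\]
Iterating $2\Delta_k=\Delta_{2k}-\Delta_k^2$ gives $\|\Delta_kv_i\|_p\le\sum_{n\ge0}2^{-n-1}\|\Delta^2_{2^nk}v_i\|_p$. Multiply by $t^{-\theta}$ and take the $L^p(\mathrm dt/t)$ norm. The series converges because $\theta<1$. This controls every component of $v$ in every coordinate direction, and hence $\|G_pv\|_p$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:mult}]
By Lemma \ref{lem:korn}, it suffices to prove linear seminorm estimates for $d=1$. For (ii), apply Proposition \ref{prop:suff} to $\one_{[-R,R]}\Phi'$ with $R\ge\|u\|_\infty$.

For (i), let $\psi\in W^{s,p}(\R;\C)$. The amplitude $a$ tends to zero at both ends of every component of $\{a>0\}$, so $|\psi'|/a$ is not integrable near either end. We can therefore cut $\{a>0\}$ into bounded intervals $T$ with $\int_T|\psi'|/a=1$.

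On such an interval, $a/a_T$ and $a_T/a$ are uniformly bounded and have uniformly bounded variation. Also $P=\eul^{\imu\Theta}$ with $|\Theta|\le\pi+1$, and $\Lambda=a\Theta'$. Extend $\Theta$ continuously by constants outside $T$. Proposition \ref{prop:suff} gives
\[
[\one_Tf(P)\Lambda]\lesssim a_T[f(\eul^{\imu\Theta})\Theta']\lesssim a_T[\Theta']\lesssim[\one_T\Lambda].
\]
The mean $b$ of $|\psi'|$ on $T$ is comparable to $a_T/|T|$. By Jensen's inequality,
\[
|T|^\delta|\Lambda_T|^p\le|T|^\delta b^p\approx|T|\,b^{sp}a_T^{-\theta p}\lesssim\int_TH^p\dd x .
\]
The intervals $T$ are disjoint, so each increment of $f(P)\Lambda$ involves at most two of them. Using \eqref{eq:cut}, Theorem \ref{thm:main}(i) and \eqref{eq:H}, we conclude that
\[
[f(P)\Lambda]^p\lesssim\sum_T[\one_T\Lambda]^p\lesssim[\Lambda]^p+\|H\|_p^p\lesssim[\psi']^p .\qedhere
\]
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop:nec}
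Let $f:\R\to\C$ be locally bounded and Borel. Suppose that $[f(u)u']$ is bounded on every bounded set of functions $u\in W^{s,p}(\R;\R)$ supported in $[-2,2]$. Then $f$ is a local multiplier.
\end{proposition}

\begin{proof}
Fix $Q_0=[k,k+1)$ with $k\in\Z$. Constants may depend on $k$ and $f$. It suffices to show that $\one_{Q_0}f$ multiplies $W^{\theta,p}(\R)$. By \eqref{eq:cut}, \eqref{eq:prod} and $[\,|v|\,]\le[v]$, this reduces to
\begin{equation}\label{eq:trace}
\sum_{Q\subset Q_0,\ |Q|\ge2^{-N}}v_Q^p\,O(f,Q)\lesssim1\qquad\text{for }v\ge0,\ \|v\|_{W^{\theta,p}}\le1,
\end{equation}
uniformly in $N$. Below, $Q$ and $Q'$ range over the finite family in this sum.

\textbf{Step 1: a reparametrization adapted to $v$.}
Put
\[
\beta=\frac p{sp-1}>1,\qquad V(Q)=1+\max_{Q'\supset Q}v_{Q'} .
\]
Let $\sigma$ be the step function on $Q_0$ that equals $V(Q)^\beta$ on each $Q$ of length $2^{-N}$. Then $\sigma\ge V(Q)^\beta$ on every $Q$. Let $X(t)=\int_k^t\sigma^{-1}$ and $\widetilde Q=X(Q)\subset[0,1]$. Let $u$ be the inverse of $X$, extended continuously by constants. Thus $u'=\sigma(u)$ on $\widetilde Q_0$.

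Let $E_Q=\{t\in Q:\sigma(t)\le(2V(Q))^\beta\}$. Its complement in $Q$ is a disjoint union of intervals $Q'$ with $1+v_{Q'}>2V(Q)$. Since $V(Q)\ge1+v_Q$, it follows that
\begin{equation}\label{eq:E}
|E_Q|\ge\tfrac12|Q|,\qquad V(Q)^p\,|Q\setminus E_Q|\le\int_Q|v-v_Q|^p\dd t .
\end{equation}
In particular $|\widetilde Q|\approx|Q|V(Q)^{-\beta}$. Since $V$ does not decrease on passing to a child, the family $(\widetilde Q)$ is graded, uniformly in $v$ and $N$.

\textbf{Step 2: the seminorm of $u'$.}
We have
\[
u'=V(Q_0)^\beta\one_{\widetilde Q_0}+\sum_{Q\ne Q_0}\big(V(Q)^\beta-V(\widehat Q)^\beta\big)\one_{\widetilde Q}.
\]
Here $V(Q_0)\lesssim1$, and
\[
0\le V(Q)^\beta-V(\widehat Q)^\beta\le\beta V(Q)^{\beta-1}|v_Q-v_{\widehat Q}| .
\]
Our choice of $\beta$ gives $(\beta-1)p=\beta\delta$. By Lemma \ref{lem:dy},
\[
[u']^p\lesssim1+\sum_Qe(v,Q)\lesssim1 .
\]
As $u'$ is supported in $[0,1]$, also $\|u'\|_p\lesssim1$. Multiply $u$ by a fixed cutoff that equals one on $[-1,1]$. The hypothesis then gives $[f(u)u']_{[0,1]}\lesssim1$.

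\textbf{Step 3: conclusion.}
For $t,t'\in E_Q$,
\[
V(Q)^\beta|f(t)-f(t')|\lesssim|(f\sigma)(t)-(f\sigma)(t')|+|\sigma(t)-\sigma(t')| .
\]
Integrate the $p$th power over $E_Q\times E_Q$, and substitute $t=u(x)$, $t'=u(x')$. Each Jacobian is comparable to $V(Q)^\beta$. Since $\beta(p-2+1+\theta p)=p$, we obtain
\[
V(Q)^p|Q|^{-1-\theta p}\iint_{E_Q\times E_Q}|f(t)-f(t')|^p\dd t\dd t'\lesssim O(f(u)u',\widetilde Q)+O(u',\widetilde Q).
\]
The rest of $Q\times Q$ is handled by \eqref{eq:E} and the boundedness of $f$ on $Q_0$. Therefore
\[
v_Q^p\,O(f,Q)\lesssim O(f(u)u',\widetilde Q)+O(u',\widetilde Q)+O(v,Q).
\]
Summing with Lemma \ref{lem:dy}(i) proves \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:mult}]
Let $u$ range over a set as in Proposition \ref{prop:nec}. Such a set is bounded in $L^\infty$. Fix $0\le\eta\in C_c^\infty(\R^d)$ with $\eta=1$ on $[-2,2]^d$.

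For (ii), use the functions $\eta(x)u(x_1)$. For (i), use $\psi=\eta(x)\eul^{\imu u(x_1)}$, for which $\Lambda_1=\eta u'$. These functions $\psi$ are bounded in $W^{s,p}$, by Proposition \ref{prop:suff} applied to $\one_{[-R,R]}\eul^{\imu t}$. On the lines parallel to $e_1$ that meet $[-2,2]^d$, the first components of the resulting fields are $\Phi'(u)u'$ and $f(\eul^{\imu u})u'$, respectively. Thus Proposition \ref{prop:nec} applies.
\end{proof}

\section{Unboundedness and discontinuity}\label{sec:unb}

Fix $\chi\in C_c^\infty((-2,2)^d;[0,1])$ with $\chi=1$ on $[-1,1]^d$, and put $\phi_\varepsilon=\chi(x)(x_1+\imu\varepsilon)$.

Suppose that $\psi=x_1+\imu\varepsilon$ on $[-L,L]\times[-1,1]^{d-1}$, where $0<\varepsilon\le L$. On that set
\begin{equation}\label{eq:model}
\partial_1a=\frac{x_1}{\sqrt{x_1^2+\varepsilon^2}},\qquad\Lambda_1=\frac{-\varepsilon}{\sqrt{x_1^2+\varepsilon^2}},
\end{equation}
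and therefore
\begin{equation}\label{eq:lower}
\omega_p(\Lambda,\varepsilon)\gtrsim\varepsilon^{1/p},\qquad\omega_p(\nabla a,t)\gtrsim t^{1/p}\quad(\varepsilon\le t\le L).
\end{equation}
The second bound also holds for $\varepsilon=0$.

\subsection{Sharpness of blow-up rates}\label{sec:rates}
Let $1<p<\infty$, and let $n\ge2$ be real. Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. Put
\[
u_n(y)=y\,\zeta\big(n^{-1}\log(1/|y|)\big),\qquad\psi_n(x)=\chi(x)\big(u_n(x_1)+\imu\eul^{-2n}\big).
\]
The derivative $u_n'$ is a Lipschitz function of $\log|y|$ with constant $C/n$. It vanishes for $|y|\ge1$ and equals one for $|y|\le\eul^{-n}$. Consequently
\[
\|u_n\|_{W^{1,p}}\lesssim n^{-1},\qquad\|u_n''\|_p\lesssim n^{-1}\eul^{n(1-1/p)} .
\]
Since $\int_\R\big|\log|y+h|-\log|y|\big|^p\dd y=C_p|h|$, we obtain
\[
t^{-1/p}\omega_p(\nabla\psi_n,t)\lesssim n^{-1}\min\big\{(\eul^nt)^{1-1/p},\,1,\,t^{-1/p}\big\}.
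\]
Hence, uniformly for $\frac1{2p}\le\theta\le\frac1p$,
\begin{equation}\label{eq:upper}
\|\psi_n\|_{W^{1,p}}+[\nabla\psi_n]_{B^\theta_{p,q}}\lesssim n^{1/q-1}.
\end{equation}
Given $\theta<\frac1p$, take $n=(1-\theta p)^{-1}$. By \eqref{eq:lower} with $\varepsilon=\eul^{-2n}$ and $L=\eul^{-n}$,
\[
[\Lambda_n]_{W^{\theta,p}}\gtrsim1,\qquad[\nabla a_n]_{W^{\theta,p}}\gtrsim n^{1/p}.
\]
Comparison with \eqref{eq:upper} for $q=p$ gives the ratios $n^{1-1/p}$ and $n$. This completes the proof of Theorem \ref{thm:fine}(ii).

\subsection{Failure at the threshold}

\begin{proof}[End of the proof of Theorem \ref{thm:fine}(iii)]
The positive statements follow from \eqref{eq:end}. Both maps are positively homogeneous, so boundedness is equivalent to a linear estimate.

If $q>1$, the functions of Section \ref{sec:rates} tend to zero in $B^{1+1/p}_{p,q}$. By \eqref{eq:lower}, neither $\nabla a_n$ nor $\Lambda_n$ tends to zero in $B^{1/p}_{p,\infty}$. Hence $q=1$ is necessary for both maps.

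By \eqref{eq:lower}, $\nabla|\phi_0|\notin B^{1/p}_{p,r}$ for $r<\infty$. For $\Lambda$, consider
\[
\psi=\sum_{k=1}^N\phi_{2^{-k}}(\cdot-5ke_1).
\]
The supports are disjoint, so $\|\psi\|_{B^{1+1/p}_{p,1}}\lesssim\|\psi\|_{W^{2,p}}\lesssim N^{1/p}$. On the other hand, \eqref{eq:lower} at the scales $2^{-k}$ gives $[\Lambda]_{B^{1/p}_{p,r}}\gtrsim N^{1/r}$. Hence $r\ge p$ is necessary.

Finally, $\phi_\varepsilon\to\phi_0$ in $C_c^\infty$. The field $\Lambda$ of $\phi_0$ vanishes, while those of $\phi_\varepsilon$ stay away from zero in $B^{1/p}_{p,\infty}$. Also, $|\phi_\varepsilon|$ is smooth for $\varepsilon>0$, so
\[
\liminf_{t\to0}t^{-1/p}\omega_p\big(\nabla|\phi_\varepsilon|-\nabla|\phi_0|,t\big)\gtrsim1 .
\]
Thus neither map is continuous.
\end{proof}

\subsection{Discontinuity on $B^s_{p,\infty}$}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
With $\chi_k=\chi(\cdot-5ke_1)$, put
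\[
u=\sum_{k\ge1}2^{-ks}\chi_k\sin(2^kx_1),\qquad u_n=u+\sum_{k\ge n}2^{-k}\chi_k .
\]
We have $\omega_p(\nabla u,t)\lesssim\sum_k2^{-k\theta}\min(1,2^kt)\lesssim t^\theta$, so $u\in B^s_{p,\infty}$. Moreover $u_n-u\to0$ in $W^{2,p}$.

For $k\ge n$, the function $u_n$ is positive on $5ke_1+[-1,1]^d$. On this cube
\[
\partial_1|u_n|-\partial_1|u|=2^{1-k\theta}\cos(2^kx_1)\one_{\{\sin(2^kx_1)<0\}} .
\]
Translation by $\pi2^{-k}e_1$, with $k$ large, shows that $[\nabla|u_n|-\nabla|u|]_{B^\theta_{p,\infty}}\gtrsim1$ for all $n$.
\end{proof}

Corollary \ref{cor:mod} follows from Theorem \ref{thm:main}, since $\nabla|\psi|=\sum_iP_i\nabla\psi_i$ and the modulus is Lipschitz on $L^p$.

\subsection{The range in Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
We have $|\pc\psi|=|\nabla\psi|$. For $1<s<1+\frac1p$, both claims therefore follow from Theorem \ref{thm:main} with $q=p$.

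For $s=1$ boundedness is immediate, and continuity for $p<\infty$ is \eqref{eq:Lp}. For $s=1$ and $p=\infty$, formula \eqref{eq:model} gives $\|\pc\phi_\varepsilon-\pc\phi_0\|_\infty\ge1$, so continuity fails.

In all remaining cases, $s>1$ and $s\ge1+\frac1p$. Then $W^{s-1,p}$ embeds into $W^{1/p,p}$ if $p<\infty$, and into the continuous functions if $p=\infty$. The first component of $\pc\phi_0$ equals $\sign x_1$ near the origin, so it belongs to none of these spaces. Hence $\pc$ does not map $W^{s,p}$ into $W^{s-1,p}$.
\end{proof}

\end{document}
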